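# The exact strength of compactness in higher-order arithmetic and Nonstandard Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normann and Sanders showed that the compactness of Cantor space for uncountable covers becomes strong in the presence of comprehension functionals, and they asked for its exact strength. We determine the second-order theorems that result when choice for reals is available. With arithmetical comprehension, they are exactly the theorems of $\Sigma^1_1$ transfinite dependent choice, a system strictly stronger than $\mathsf{ATR}_0$. With the Suslin functional, they are exactly those of $\Pi^1_2\text{-}\mathsf{CA}_0$, even under quantifier-free choice in all types, and the same pattern holds at every higher level. We deduce the full converse of the Normann–Sanders theorem on nonstandard compactness and answer their question on transfinite induction.

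## 1. Introduction

The Heine–Borel theorem for uncountable covers, $\mathsf{HBU}$, has little strength on its own. Normann and Sanders [NS] discovered that this changes once a discontinuous functional is present. Together with quantifier-free choice, $\mathsf{HBU}$ lifts arithmetical comprehension to $\mathsf{ATR}_0$, and it lifts the Suslin functional to the $\Pi^1_3$-consequences of $\Pi^1_2\text{-}\mathsf{CA}_0$. The second result comes from their theorem that $\mathsf P_0+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $[\Pi^1_2\text{-}\mathsf{CA}_0]^{\rm st}$. These are lower bounds, which leaves the following question.

> *Exactly which theorems of second-order arithmetic does compactness prove?*

Our answer is as follows. The systems are recalled in Section 2.

**Theorem 1.1.**

(a) $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$ has the same second-order theorems as $\Sigma^1_1\text{-}\mathsf{TDC}_0$. In particular, its proof-theoretic ordinal is $\varphi\omega00$.

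(b) For $k\geq1$, every theory between
$$\Pi^1_k\text{-}\mathsf{CA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}\quad\text{and}\quad \Pi^1_k\text{-}\mathsf{CA}_0^\omega+\mathsf{BOOT}+(\exists\Theta)\mathsf{SFF}(\Theta)+\mathsf{QF\text{-}AC}$$
has the same second-order theorems as strong $\Sigma^1_{k+1}\text{-}\mathsf{DC}_0$. For $k=1$, this system is $\Pi^1_2\text{-}\mathsf{CA}_0$.

(c) For every second-order sentence $\varphi$, the system $\mathsf P_0+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $\varphi^{\rm st}$ if and only if $\Pi^1_2\text{-}\mathsf{CA}_0$ proves $\varphi$.

The lower bounds are proved in Section 3 and the upper bounds in Section 4. Section 5 treats Nonstandard Analysis and gives a negative answer to question (i) of [NS, §5.2].

One case is not settled exactly. Item (a) does not cover $\mathsf{QF\text{-}AC}^{2,1}$ or the type three functional $\Theta$. For $\mathsf{ACA}_0^\omega+(\exists\Theta)\mathsf{SFF}(\Theta)$ we prove that the strength lies between $\Sigma^1_1\text{-}\mathsf{TDC}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ (Theorem 5.3).

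## 2. Previous work and open questions

### 2.1. The systems

We use Kohlenbach's base theory $\mathsf{RCA}_0^\omega$ [Ko] and the notation of [NS]. Thus $\mathsf{ACA}_0^\omega$ adds Feferman's $\mu$, and $\Pi^1_k\text{-}\mathsf{CA}_0^\omega$ adds a functional deciding $\Pi^1_k$-formulas. The functional $\mu_1$ selects a path in each ill-founded tree. The scheme $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ is choice for statements $(\forall x^\sigma)(\exists y^\tau)A$ with $A$ quantifier-free, and $\mathsf{QF\text{-}AC}$ is the union of these schemes. A *real* is an element of $\mathbb N^{\mathbb N}$.

We state compactness for Cantor space. Given $\mu$, this is equivalent to the version for $[0,1]$.

- $\mathsf{HBU}$: for every $G^2$, there is a finite list of $f\in2^{\mathbb N}$ such that the neighbourhoods $[f{\restriction}G(f)]$ cover $2^{\mathbb N}$.
- $\mathsf{SFF}(\Theta)$: for every $G^2$, the value $\Theta(G)$ is such a list.
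- $\mathsf{BOOT}$: for every $Y^2$, the set $\{n:(\exists f^1)\,Y(f,n)=0\}$ exists.

The following two systems extend $\mathsf{ACA}_0$. In both, $Z^a$ is the join of the sets $Z_b$ with $b$ preceding $a$.

- $\Sigma^1_1\text{-}\mathsf{TDC}_0$: if $\varphi\in\Sigma^1_1$ and $(\forall a,X)(\exists Y)\varphi(a,X,Y)$, then along any well-ordering there is $Z$ with $\varphi(a,Z^a,Z_a)$ for all $a$ in the field.
- Strong $\Sigma^1_k\text{-}\mathsf{DC}_0$: for $\eta\in\Sigma^1_k$, there is $Z$ with $(\forall n,Y)[\eta(n,Z^n,Y)\to\eta(n,Z^n,Z_n)]$.

The first includes $\mathsf{ATR}_0$ and $\Sigma^1_1\text{-}\mathsf{DC}_0$, and its ordinal is $\varphi\omega00$ [Rü]. The second proves $\Sigma^1_k$ choice and comprehension, and is equivalent to $\Pi^1_k\text{-}\mathsf{CA}_0$ for $k=1,2$ [Si, VII.6].

The nonstandard systems $\mathsf P_0$ and $\mathsf P$, the Transfer axioms, and nonstandard compactness $\mathsf{STP}$ are as in [NS, §2.2 and Appendix A].

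### 2.2. Known results

We use three facts from [Si, Ch. V]:

- $\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice.
- $\mathsf{ATR}_0$ proves the comparability of well-orderings.
- Provably in $\mathsf{ACA}_0$, no $\Sigma^1_1$-formula defines the class of well-orderings.

We also use term extraction in the following form.

**Theorem 2.1** ([NS, Theorems 2.3 and 2.6, Corollary 2.4]). *If $\psi$ is internal and $\mathsf P_0+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $(\forall^{\rm st}x)(\exists^{\rm st}y)\psi$, then $\mathsf{RCA}_0^\omega+(\mu_1)+(\exists\Theta)\mathsf{SFF}(\Theta)$ proves $(\forall x)(\exists y)\psi$. The same holds with $\Pi^0_1\text{-}\mathsf{TRANS}$ and $\mu$ in place of $\Pi^1_1\text{-}\mathsf{TRANS}$ and $\mu_1$. It also holds with $\mathsf P$ and $\mathsf{E\text{-}PA}^\omega$ as base theories, where internal axioms may be added to both.*

Indeed, standard $\mu_1$ and $\Theta$ imply the two nonstandard axioms, and the quantifiers over them can be moved into the prefix.

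The closest work since [NS] is as follows.

- Normann [N1, N2] computes non-monotone induction from $\Theta$ and the Suslin functional.
- Sanders [Sa] introduces $\mathsf{BOOT}$, which implies $\mathsf{HBU}$ and lifts $\Pi^1_k\text{-}\mathsf{CA}_0^\omega$ to $\Pi^1_{k+1}\text{-}\mathsf{CA}_0$.
- Barrett, Downey and Greenberg [BDG] place Cousin's lemma for Borel gauges at the level of $\mathsf{ATR}_0$, modulo induction.
- Sanders and Taranovsky [ST] derive Cousin's lemma from a numerical choice principle $\mathsf{ENC}^\omega$. Using Hunter's term models [Hu], they show that $\mathsf{ACA}_0^\omega+\mathsf{ENC}^\omega+\mathsf{QF\text{-}AC}^{0,1}$ is conservative over $\mathsf{ATR}_0$. They also obtain $\Pi^1_2\text{-}\mathsf{CA}_0$ from $\mathsf{ENC}^\omega$ and the Suslin functional.

### 2.3. Open questions

The conservation theorem of [ST] allows only countable choice, whereas the lower bounds of [NS] use choice indexed by uncountable types. Theorem 1.1(a) shows that this difference matters. Two problems are raised in [NS, §5.2]: to find the exact strength of compactness with the Suslin functional, and to decide whether $\mathsf P+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $[\Pi^1_3\text{-}\mathsf{TI}_0]^{\rm st}$. We settle the logical part of the first and all of the second. In view of the work just listed, the new content of (b) is mainly the upper bound.

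## 3. Reverse Mathematics of the Heine–Borel theorem

Both lower bounds come from one lemma. It is a proof-theoretic form of Normann's argument in [N1, N2].

View $x\in2^{\mathbb N}$ as a sequence of rows. Let $D(x)$ be the set of $m$ such that row $m$ begins with $1$. The remainder of such a row codes a pair $(B_m,Z_m)$ of subsets of $\mathbb N$. Let $x|E$ result from replacing all rows outside $E$ by zeros.

**Definition 3.1.** Let $\Gamma:2^{\mathbb N}\to\mathbb N\times2^{\mathbb N}$, and call the first component of $\Gamma(x)$ the *label* of $x$. We call $x$ a *$\Gamma$-chain* if:

1. the rows outside $D(x)$ are zero, and $B_m\subseteq D(x)$ for all $m\in D(x)$;
2. the relation $m'\in B_m$ is a strict well-ordering of $D(x)$;
3. $\Gamma(x|B_m)=(m,Z_m)$ for all $m\in D(x)$.

**Lemma 3.2** ($\mathsf{ACA}_0^\omega+\mathsf{HBU}$). *If a functional decides which $x$ are $\Gamma$-chains, then some $\Gamma$-chain $x$ has its label in $D(x)$.*

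*Proof.* Of any two chains, one is an initial segment of the other. To see this, let $E$ be their largest common initial segment. If $E$ were proper in both, then the next index and the next row of both would be determined by $\Gamma(x|E)$, and $E$ would not be largest.

Suppose the lemma fails. If $c$ is a chain with $\Gamma(c)=(m,Z)$, let $c^+$ be the longer chain obtained by writing $(D(c),Z)$ in row $m$. For arbitrary $x$, put
$$E(x)=\{m\in D(x): x|(B_m\cup\{m\})\text{ is a chain}\},\qquad c(x)=x|E(x).$$
Then $c(x)$ is a union of comparable chains, hence a chain. Let $m$ be its label. The sequences $x$ and $c(x)^+$ differ in row $m$, since otherwise $m\in E(x)$. Let $G(x)$ be the least length that includes a position of row $m$ where they differ.

Apply $\mathsf{HBU}$ to $G$ to obtain $x_1,\dots,x_l$, and let $y$ be the longest of the chains $c(x_i)^+$. For each $i$, the chain $y$ agrees with $c(x_i)^+$ on the row used to define $G(x_i)$. So $y$ lies in no $[x_i{\restriction}G(x_i)]$, a contradiction. ∎

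**Theorem 3.3.** $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$ *proves* $\Sigma^1_1\text{-}\mathsf{TDC}_0$.

*Proof.* Assume the antecedent for $\varphi$, and let $\prec$ well-order a non-empty set $W$. Choice gives $\Phi$ with $\varphi(a,X,\Phi(a,X))$ for all $a,X$.

If $W\not\subseteq D(x)$, let $a$ be the $\prec$-least element of $W\setminus D(x)$. Put $\Gamma(x)=(a,\Phi(a,X))$, where $X$ is the join of the sets $Z_m$ for $m\in D(x)$. Otherwise put $\Gamma(x)=(\min_\prec W,\emptyset)$.

By induction along a chain, its ordering is an initial segment of $\prec$. We may therefore replace clause 2 of Definition 3.1 by this arithmetical condition, so chains are decidable using $\mu$. The chain given by Lemma 3.2 has domain $W$, and its sets $Z_a$ are as required. ∎

**Theorem 3.4.** $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$ *proves strong dependent choice for quantifier-free formulas with arbitrary parameters. Hence it proves* $\mathsf{BOOT}$, *and together with* $\Pi^1_k\text{-}\mathsf{CA}_0^\omega$ *it proves strong* $\Sigma^1_{k+1}\text{-}\mathsf{DC}_0$.

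*Proof.* Let $A(X,Y)$ be quantifier-free, where $X$ ranges over finite sequences of sets. For a finite sequence $s$ from $D(x)\cup\{*\}$, let $x^s$ be the sequence of sets $Z_{s(i)}$, where $Z_*=\emptyset$. Call $x$ *closed* if, for every such $s$,
$$(\exists Y)A(x^s,Y)\to(\exists m\in D(x))A(x^s,Z_m).$$

Suppose that no $x$ is closed. Choice gives $\Gamma(x)=(s,Y)$, where $s$ is a sequence from $D(x)\cup\{*\}$, we have $A(x^s,Y)$, and no $m\in D(x)$ satisfies $A(x^s,Z_m)$. The Suslin functional decides which $x$ are $\Gamma$-chains. By Lemma 3.2, some chain $x$ has its label $s$ in $D(x)$. Then $\Gamma(x|B_s)=(s,Z_s)$, so $s$ is a sequence from $B_s\cup\{*\}$ and $A(x^s,Z_s)$ holds. This contradicts the choice of $\Gamma(x)$.

Now take a closed $x$. By primitive recursion, let $t(n)$ be the least $m\in D(x)$ with $A(x^{t\restriction n},Z_m)$, or $*$ if there is none. The sequence $(Z_{t(n)})_n$ witnesses strong dependent choice for $A$.

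The principle $\mathsf{BOOT}$ follows from the case where $A$ depends on $X$ only through its length. For a $\Sigma^1_{k+1}$-formula, include the witness for its leading quantifier in $Y$. The remaining $\Pi^1_k$-formula is decided by a functional. ∎

## 4. Conservation results

We expand countable second-order models to all finite types without adding numbers or reals. Conservation then follows from the completeness theorem. The models need not be $\omega$-models, and a *sequence* of reals is always one coded in the model.

### 4.1. Preliminaries

Let $M\models\mathsf{ACA}_0$ have set of reals $R$, and identify numbers with constant reals. A *clone* is a set $\mathcal F$ of maps $R\to R$ with the following properties.

- **(C1)** $\mathcal F$ contains all maps that are arithmetical in parameters, and is closed under composition and pairing.
- **(C2)** If $F\in\mathcal F$, then $x\mapsto\lambda n.F(\langle n,x\rangle)(0)$ takes values in $R$ and belongs to $\mathcal F$.

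We build a type structure $\mathcal X$ in the manner of the Banach–Mazur functionals (see [LN]). It consists of sets $\mathcal X_\sigma$, each with a collection of maps $R\to\mathcal X_\sigma$ called *plots*.

- $\mathcal X_0$ is the set of numbers of $M$. Its plots are the maps $x\mapsto F(x)(0)$ for $F\in\mathcal F$.
- $\mathcal X_{\sigma\to\tau}$ consists of the functions $\Phi:\mathcal X_\sigma\to\mathcal X_\tau$ such that $\Phi\circ\alpha$ is a plot for every plot $\alpha$.
- A map $\beta:R\to\mathcal X_{\sigma\to\tau}$ is a plot if $\langle r,s\rangle\mapsto\beta(r)(\alpha(s))$ is a plot for every plot $\alpha$ of type $\sigma$.

**Lemma 4.1.** *The structure $\mathcal X$ satisfies $\mathsf{ACA}_0^\omega$. Moreover $\mathcal X_1=R$, $\mathcal X_{1\to1}=\mathcal F$, and $\mathcal X_{1\to\sigma}$ is the set of plots of type $\sigma$.*

*Proof.* By induction on types, constant maps are plots, and plots are closed under precomposition with members of $\mathcal F$. By (C2), we have $\mathcal X_1=R$, and the plots of type one are the members of $\mathcal F$. This gives the last assertion.

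By induction on $\lambda$-terms, substituting plots for the free variables of a term yields a plot. In the abstraction step, apply the induction hypothesis to the plots composed with the two projections of a pair. Hence $\mathcal X$ contains the combinators.

The arithmetical operations, the type zero recursor and $\mu$ come from (C1) and (C2). Extensionality holds because the objects are functions. Quantifier-free induction holds because $\mathcal X_1=R$, and $\mathsf{QF\text{-}AC}^{1,0}$ follows using $\mu$. ∎

### 4.2. Compactness and arithmetical comprehension

We shall add choice functions by countable approximations. The difficulty is that the neighbourhoods in a finite sub-cover may be provided by incompatible approximations. Lemma 4.4 removes this difficulty. Its proof resembles that of the Gandy–Kreisel–Tait theorem, and the approximation it produces is analogous to a balanced condition in the sense of [LZ].

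For a real $X$, let $(L_e)$ list the Kleene–Brouwer orderings of the trees primitive recursive in $X$. Every $\Sigma^1_1$-statement about $X$ and numbers is equivalent to the ill-foundedness of some $L_e$, where $e$ is computed from the numbers.

An *arrow* $e\to e'$ is either a descending sequence in $L_{e'}$ or an embedding of $L_e$ into $L_{e'}$. Given an arrow, if $L_e$ is ill-founded then so is $L_{e'}$. A *comparison for $X$* specifies, for each pair of indices, a direction and an arrow in that direction. Being a comparison is arithmetical.

**Lemma 4.2** ($\mathsf{ATR}_0$).

1. *Every $X$ has a comparison.*
2. *A real whose graph is $\Sigma^1_1$ in $X$ is recursive in every comparison for $X$.*
3. *Let $C$ be a $\Sigma^1_1$ class of binary strings that is closed under extension and contains an initial segment of every $f\in2^{\mathbb N}$. Then $C$ contains all strings of some length.*

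Versions of item 3 appear in [BDG, ST].

*Proof.* Item 1 follows from comparability of well-orderings and $\Sigma^1_1$ choice.

For item 2, both $x(n)=v$ and $x(n)\neq v$ are $\Sigma^1_1$ in $X$. The arrow between their indices points to the true statement.

For item 3, a comparison turns the strings of length $l$ into a finite tournament. Let $\sigma_l$ be the first vertex of maximal out-degree. Every other vertex is reached from $\sigma_l$ in at most two steps. So if $\sigma_l\in C$, then all strings of length $l$ are in $C$. If this never happens, the initial segments of the $\sigma_l$ form an infinite tree disjoint from $C$. A path through this tree gives a contradiction. ∎

A *table* is a sequence of pairs of reals $(x_j,y_j)$ defining a partial function $x_j\mapsto y_j$. Inclusion, union and compatibility refer to this function. The *level* of an argument $x$ is $x(0)$. A table has level at most $n$ if all its arguments do.

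**Definition 4.3.** An *$n$-system* is a pair $(P,p)$, where $P$ is a $\Sigma^1_1$ class of tables of level at most $n$, we have $p\in P$, and:

- **(P1)** the union of any sequence of pairwise compatible members of $P$ is in $P$;
- **(P2)** if $p\subseteq q\in P$ and $x$ has level at most $n$, then some $r\in P$ extends $q$ and is defined at $x$.

By dependent choice and (P1), property (P2) also holds for a sequence of arguments. Replacing $p$ by an extension in $P$ gives another $n$-system.

**Lemma 4.4** ($\Sigma^1_1\text{-}\mathsf{TDC}_0$). *Let $(P,p)$ be an $n$-system, and let $\chi(q,\sigma)$ be a $\Sigma^1_1$-formula implying $q\in P$, where $\sigma$ is a number variable. There is $p^*\in P$ extending $p$ with the following property. If some $q\supseteq p^*$ satisfies $\chi(q,\sigma)$, then every $r\in P$ extending $p^*$ is compatible with some $q'$ satisfying $\chi(q',\sigma)$.*

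*Proof.* Let $X$ code all parameters. Write $q\in P$ as $(\exists w)P_0(q,w)$ with $P_0$ arithmetical.

*Step 1: a descending sequence of tables.* An *approximation* along a linear ordering $L$ is a family $(p_a,w_a,c_a)_{a\in L}$ such that, for each $a$:

- $P_0(p_a,w_a)$ holds, and $p_a$ extends $p$ and every $p_b$ with $b<_La$;
- $c_a$ is a comparison for $\langle X,(p_b)_{b<_La}\rangle$;
- $p_a$ is defined at every $c_a$-recursive real of level at most $n$.

This notion is arithmetical. By (P1), (P2) and Lemma 4.2(1), any approximation can be continued by one step. Transfinite dependent choice and arithmetical transfinite induction therefore give an approximation along every well-ordering.

The class of well-orderings is not $\Sigma^1_1$, so some ill-founded $L$ also carries an approximation. Passing to a descending sequence in $L$, we obtain tables $p_0\supseteq p_1\supseteq\cdots\supseteq p$ in $P$. By Lemma 4.2(2), they satisfy:

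$(*)$ $p_m$ is defined at every real of level at most $n$ whose graph is $\Sigma^1_1$ in $X$ and $p_{m+1}$.

Put $p^*=p_0$.

*Step 2: avoiding conflicts.* Fix $\sigma$ and $r=(u_i,v_i)_i$ as in the statement. By the normal form theorem, there is a tree $T$ recursive in $X$ whose paths code the tables $q=(x_j,y_j)_j$ satisfying $\chi(q,\sigma)$, together with witnesses. Let $K(s,m)$ be the class of paths extending the string $s$ whose table includes $p_m$. Then $K(s,m)\subseteq K(s,m+1)$, and $K(\langle\rangle,0)$ is non-empty by hypothesis.

Say that $s$ *meets* $(i,j,t)$ if $s$ determines that $x_j\neq u_i$, or determines that $y_j{\restriction}t=v_i{\restriction}t$. We claim that if $K(s,m)$ is non-empty, then some proper extension $s'$ of $s$ meets $(i,j,t)$ and has $K(s',m+1)$ non-empty.

If some member of $K(s,m+1)$ has $x_j\neq u_i$, take a long initial segment of that member. Otherwise $u_i$ is the unique value of $x_j$ on $K(s,m+1)$, so its graph is $\Sigma^1_1$ in $X$ and $p_{m+1}$. By $(*)$, the table $p_m$ is defined at $u_i$. Any member of $K(s,m)$ then satisfies
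$$y_j=p_m(u_i)=r(u_i)=v_i,$$
and we take a long initial segment of such a member. This proves the claim.

Apply $\Sigma^1_1$ dependent choice, carrying a member of $K(s,m)$ along with each $s$, to meet all triples in turn. The union of the strings is a path through $T$. Its table $q'$ satisfies $\chi(q',\sigma)$ and is compatible with $r$. ∎

**Corollary 4.5** ($\Sigma^1_1\text{-}\mathsf{TDC}_0$). *Let $(P,p)$ be an $n$-system and $i\leq n$. Some $r\in P$ extending $p$ contains a finite sub-cover for the partial functional $f\mapsto r(i^\frown f)(0)$.*

*Proof.* Let $\chi(q,\sigma)$ say that $q\in P$ and that, for some $f\in2^{\mathbb N}$, the value $l=q(i^\frown f)(0)$ is defined and $\sigma$ extends $f{\restriction}l$. Take $p^*$ from Lemma 4.4.

By (P2), the class $\{\sigma:(\exists q\supseteq p^*)\chi(q,\sigma)\}$ satisfies the hypotheses of Lemma 4.2(3). So it contains all strings of some length. For each such $\sigma$, Lemma 4.4 and (P1) show that every extension of $p^*$ in $P$ has a further extension satisfying $\chi(\cdot,\sigma)$. Treat these strings one after another, using dependent choice. ∎

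**Theorem 4.6.** *Every countable model $M$ of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$.*

*Proof.* Let $\psi_1,\dots,\psi_n$ be $\Sigma^1_1$-formulas with parameters, where $n$ is standard. Let $P$ be the class of tables $q$ of level at most $n$ with the following property: for every entry $(i^\frown x,y)$ of $q$ with $i\geq1$, some table $q'\subseteq q$ of level less than $i$ satisfies $\psi_i(q',x,y)$. This class is $\Sigma^1_1$ by $\Sigma^1_1$ choice, and it satisfies (P1).

We construct a sequence of systems $(P,p)$ of this form from outside $M$. Start with $n=0$ and any table of level zero. At each step we extend $p$ or lengthen the list of formulas. There are countably many tasks, and each is treated at infinitely many steps.

**(T1)** Given a sequence of arguments of level at most $n$, extend $p$ so that it is defined at all of them.

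**(T2)** Given $i\leq n$, extend $p$ as in Corollary 4.5.

**(T3)** Given a $\Sigma^1_1$-formula $\psi(q',x,y)$ implying that $q'$ is a table of level at most $n$, ask whether the following holds:

> For every $x$ and every $q\in P$ extending $p$, there are $y$, an extension $r\in P$ of $q$, and $q'\subseteq r$ with $\psi(q',x,y)$.

If not, replace $p$ by a counterexample $q$. If so, put $\psi_{n+1}=\psi$.

In the second case we must check (P2) for the new class. Given $q$ in the new class, apply the old (P2), or the displayed statement, to the restriction of $q$ to level at most $n$. Take the union of the resulting table with $q$. If the required argument is $(n+1)^\frown x$ and is not yet in the domain, add the entry $((n+1)^\frown x,y)$.

The second case occurs infinitely often, so $n$ tends to infinity. Let $g$ be the union of all the tables $p$, and put $g_i(x)=g(i^\frown x)$ for standard $i$. By (T1), each $g_i$ is total, and:

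$(**)$ every table of standard level that is included in $g$ is included in $p$ at some step.

Call a relation $\Sigma(g)$ if it has the form $(\exists q'\subseteq g)\psi(q',\vec x)$, where $\psi$ is $\Sigma^1_1$ and bounds the level of $q'$ by a standard number. These relations include the arithmetical ones and the graphs of the $g_i$. They are closed under conjunction and existential quantification.

Suppose that $\theta(x,y)$ is $\Sigma(g)$ via $\psi$ and that $(\forall x)(\exists y)\theta(x,y)$. Consider a step at which (T3) treats $\psi$. If a counterexample $(q,x)$ was chosen, then by $(**)$ some later table contains a witness for $(\exists y)\theta(x,y)$. The restriction of that table to level at most $n$ lies in $P$ and extends $q$, which is impossible. Hence $\psi$ was added to the list, and $\theta(x,g_{n+1}(x))$ holds for all $x$.

It follows that $\mathcal F=\{g_i\}_i$ is the set of all total maps with a $\Sigma(g)$ graph. This gives (C1). It also gives (C2), since by (T1) the arguments $i^\frown\langle m,x\rangle$, for fixed $i$ and $x$, lie in the domain of a single table included in $g$.

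In the structure of Lemma 4.1, every quantifier-free relation on reals is $\Sigma(g)$. So $\mathsf{QF\text{-}AC}^{1,1}$ holds. Every type two object has the form $f\mapsto g_i(f)(0)$, so $\mathsf{HBU}$ holds by (T2). ∎

Theorems 3.3 and 4.6 prove Theorem 1.1(a). Over a stronger ground model, the construction also yields a special fan functional.

**Theorem 4.7.** *Every countable model of $\Pi^1_1\text{-}\mathsf{CA}_0$ is the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{BOOT}+(\exists\Theta)\mathsf{SFF}(\Theta)+\mathsf{QF\text{-}AC}^{1,1}$.*

*Proof.* We modify the preceding construction. Entries of level zero must now have the form $(0^\frown d,w)$, where $d$ is a table from $2^{\mathbb N}$ to $\mathbb N$ and $w$ is a finite sub-cover for $d$. Entries with compatible $d$ must have the same $w$. We require (P1) only for increasing sequences, and (P2) and (T1) only for positive levels. We replace (T2) by the following task.

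**(T2′)** Given a $\Sigma^1_1$-formula $\chi(q,m)$ preserved under extension of $q$, extend $p$ so that, for every $m$, if some extension of $p$ in $P$ satisfies $\chi(\cdot,m)$, then $p$ does.

Strong $\Sigma^1_1$ dependent choice accomplishes this: meet the $m$-th requirement whenever possible, and take the union.

Statement $(**)$ now follows from (T2′), with $\chi(q,m)$ saying that $q$ contains the $m$-th entry of the given table. As before, $\mathcal F=\{g_i:i\geq1\}$ is a clone and $\mathsf{QF\text{-}AC}^{1,1}$ holds. By (T2′), each class $\{m:(\exists x)\,g_i(\langle m,x\rangle)(0)=0\}$ is arithmetical in a table. Thus $\mathsf{BOOT}$ holds.

Define $\Theta(F)=w$ whenever $g$ has an entry $(0^\frown d,w)$ with $d\subseteq F$. There is at most one such $w$, and it is a finite sub-cover for $F$. It remains to show that, for every plot $F_a(f)=g_i(\langle a,f\rangle)(0)$, the map $a\mapsto\Theta(F_a)$ is total and belongs to $\mathcal F$. Its graph is $\Sigma(g)$ via the formula saying that a table of level at most $i$ contains an entry $(0^\frown d,w)$ and verifies $d\subseteq F_a$. So it suffices to show that (T3) receives a positive answer for this formula.

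Let $a$ and $q$ be given. As in (T2′), extend $q$ so that it realises every string $f{\restriction}F_a(f)$ that any further extension realises. By (P2) and weak König's lemma, the extended table contains a finite sub-cover $w$ for $F_a$.

Next take an increasing sequence of extensions, each evaluating $F_a$ on the domain of every $d'$ that occurs at level zero in its predecessor. Let $r$ be their union, and let $d$ be the part of $F_a$ that $r$ evaluates on $2^{\mathbb N}$. If $d$ includes some $d'$ occurring at level zero in $r$, we are done. Otherwise $d$ is incompatible with all of them, and we may add the entry $(0^\frown d,w)$ to $r$. ∎

### 4.3. Compactness and the Suslin functional

**Theorem 4.8.** *For $k\geq1$, every countable model $M$ of strong $\Sigma^1_{k+1}\text{-}\mathsf{DC}_0$ is the second-order part of a model of $\Pi^1_k\text{-}\mathsf{CA}_0^\omega+\mathsf{BOOT}+\mathsf{QF\text{-}AC}$.*

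This theory proves $\mathsf{HBU}$. Indeed, $\mathsf{BOOT}$ gives the set of strings $f{\restriction}G(f)$, weak König's lemma gives finitely many that cover, and choice gives the corresponding points. Choice also yields $\Theta$ and $\mu_1$. So Theorems 3.4 and 4.8 prove Theorem 1.1(b).

*Proof.* We use the familiar forcing for global choice to obtain choice for reals. We then reach higher types by an analogue of the Kleene–Kreisel density theorem.

*Step 1: a generic well-ordering.* A *condition* is a sequence of distinct reals indexed by a well-ordering of a subset of $\mathbb N$. Write $p\sqsubseteq q$ if $p$ lists an initial segment of $q$, regardless of indexing. Being a condition is $\Pi^1_1$, the relation $\sqsubseteq$ is arithmetical, and increasing sequences have unions.

Let $G$ be a filter meeting every dense class definable in $M$ with parameters. Every real occurs in a member of $G$, so $G$ induces a linear ordering $\prec$ of $R$.

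Call a relation $\Sigma(G)$ if it has the form $(\exists p\in G)\psi(p,\vec x)$ with $\psi\in\Sigma^1_{k+1}$. We may assume that $\psi$ persists under extension of $p$. For such $\psi(p,n)$, there is $p\in G$ with
$$(\forall n)\big[(\exists q\in G)\psi(q,n)\leftrightarrow\psi(p,n)\big].\tag{4.1}$$
To see this, start from any condition and use strong dependent choice. At step $n$, extend the current condition to satisfy $\psi(\cdot,n)$ if this is possible. If the set chosen at step $n$ is not an extension of the current condition, retain the current condition. No extension of the union satisfies any further instance of $\psi$. Conditions with this property are therefore dense, and (4.1) follows.

By (4.1) and $\Sigma^1_{k+1}$ choice and comprehension, the $\Sigma(G)$ relations are closed under universal number quantification, and they satisfy countable choice and comprehension. They are clearly closed under conjunction, disjunction and existential quantification. The total maps with a $\Sigma(G)$ graph thus form a clone, and its type structure $\mathcal X$ satisfies $\Pi^1_k\text{-}\mathsf{CA}_0^\omega+\mathsf{BOOT}$.

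*Step 2: choice for reals.* Call a relation *decidable* if both it and its complement are $\Sigma(G)$. The filter $G$ is decidable, since $p\notin G$ exactly when $p$ is not a condition or is incomparable with a member of $G$. Hence every $\Sigma(G)$ relation is the projection of a decidable one.

If $T(a,u)$ is decidable and has a solution $u$, then it has a $\prec$-least one, found inside any $p\in G$ that lists a solution. The partial map sending $a$ to this least solution has a $\Sigma(G)$ graph.

Suppose that $(\forall x^\sigma)(\exists y^1)A(x,y)$ holds with $A$ quantifier-free. Let $\Phi(x)$ be the $\prec$-least witness. For any plot $\alpha$, the relation $A(\alpha(a),y)$ is decidable, so $\Phi\circ\alpha$ is a plot. Thus $\Phi\in\mathcal X$, and $\mathsf{QF\text{-}AC}^{\sigma,1}$ holds.

*Step 3: continuity.* Give $\mathcal X_\tau$ the topology with basic open sets $\{y:\Psi(y)=0\}$ for $\Psi\in\mathcal X_{\tau\to0}$. Every functional in $\mathcal X$ is continuous. For a sequence of reals $z$, let $r_z\in\mathcal X_{1\to1}$ fix the reals listed in $z$ and send all others to the zero real.

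We claim that the identity is in the closure of $\{r_z\}_z$. The argument is a form of Grilliot's trick. Suppose that $\Psi(\mathrm{id})=0$ while $\Psi(r_z)\neq0$ for all $z$. For decidable $T$, put
$$\rho_a(x)=\begin{cases}x&\text{if no }u\preceq x\text{ satisfies }T(a,u),\\0&\text{otherwise.}\end{cases}$$
Then $a\mapsto\rho_a$ is a plot. If $T(a,\cdot)$ has no solution, then $\rho_a$ is the identity. Otherwise $\rho_a=r_z$, where $z$ lists zero and the predecessors of the least solution. So $\Psi(\rho_a)$ decides $(\exists u)T(a,u)$, and every $\Sigma(G)$ relation is decidable. But a universal $\Sigma^1_{k+1}$-formula yields a universal $\Sigma(G)$ relation, whose diagonal is not decidable. This proves the claim.

*Step 4: density.* Call a type $\tau$ *approximable* if $\mathcal X$ contains plots $b\mapsto e_b\in\mathcal X_{\tau\to1}$ and $b\mapsto d_b\in\mathcal X_{1\to\tau}$ such that $\mathrm{id}_\tau$ is in the closure of $\{d_b\circ e_b:b\in R\}$. We show that every type is approximable. This is trivial for type $0$.

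For type $1\to1$, Step 3 and continuity put the identity in the closure of the maps $\Phi\mapsto\Phi\circ r_z$. Let $e_z(\Phi)$ code the values of $\Phi$ at zero and on $z$. From this code, $d_z$ reconstructs $\Phi\circ r_z$ using $\mu$.

Now suppose that $\sigma$ and $\tau$ are approximable. The operation $(I,J)\mapsto\lambda\Phi.\,J\circ\Phi\circ I$ is continuous in each argument. Hence $\mathrm{id}_{\sigma\to\tau}$ is in the closure of the maps
$$\Phi\mapsto d^\tau_b\circ\big(e^\tau_b\circ\Phi\circ d^\sigma_c\big)\circ e^\sigma_c.$$
The bracketed term has type $1\to1$. By continuity again, the identity remains in the closure when we apply the approximations $d_z\circ e_z$ for type $1\to1$ to this term. The resulting maps factor through type one, uniformly in $(b,c,z)$. So $\sigma\to\tau$ is approximable.

Finally, suppose that $A(x,y^\tau)$ holds with $A$ quantifier-free. The set $\{I:A(x,I(y))\}$ is open and contains the identity. So $A(x,d_b(f))$ holds for some reals $b$ and $f$. This reduces $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ to Step 2. ∎

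## 5. Consequences for Nonstandard Analysis

Note first that $\mathsf P_0$ proves $\mathsf{QF\text{-}AC}^{\rm st}$. Herbrandised choice provides a standard functional listing finitely many candidates, and a term selects the first candidate satisfying the quantifier-free formula.

**Theorem 5.1.** *For every second-order sentence $\varphi$, the system $\mathsf P_0+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $\varphi^{\rm st}$ if and only if $\Pi^1_2\text{-}\mathsf{CA}_0$ proves $\varphi$.*

*Proof.* The direction from right to left follows from [NS, Theorem 4.1], which states that the nonstandard system proves $[\Pi^1_2\text{-}\mathsf{CA}_0]^{\rm st}$.

For the converse, put $\varphi$ in prenex form and write $\exists$ as $\neg\forall\neg$. Following Shoenfield, work from the inside out, repeatedly replacing
$$\neg(\forall x)(\exists y)A(x,y)\quad\text{by}\quad(\forall Y)(\exists x)\neg A(x,Y(x)),$$
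where the variables stand for tuples. We obtain a sentence $(\forall x)(\exists y)\varphi_0$ with $\varphi_0$ quantifier-free, which is equivalent to $\varphi$ under $\mathsf{QF\text{-}AC}$. Likewise, $\mathsf P_0$ proves $\varphi^{\rm st}\leftrightarrow(\forall^{\rm st}x)(\exists^{\rm st}y)\varphi_0$.

If $\varphi^{\rm st}$ is provable, then by Theorem 2.1 the sentence $(\forall x)(\exists y)\varphi_0$ holds in every model given by Theorem 4.8 for $k=1$. These models satisfy $\mathsf{QF\text{-}AC}$. Hence $\varphi$ holds in every countable model of $\Pi^1_2\text{-}\mathsf{CA}_0$. ∎

This completes the proof of Theorem 1.1. We next answer question (i) of [NS, §5.2].

**Theorem 5.2.** $\mathsf P+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ *does not prove* $[\Pi^1_3\text{-}\mathsf{TI}_0]^{\rm st}$.

*Proof.* We may add $\mathsf{QF\text{-}AC}^{1,0}$ to $\mathsf P$, so that it includes $\mathsf P_0$. Over $\mathsf{ACA}_0$, the system $\Pi^1_2\text{-}\mathsf{CA}_0$ is axiomatised by one $\Pi^1_4$-sentence, namely strong dependent choice for a universal $\Pi^1_1$-formula. By [JS], $\Pi^1_3\text{-}\mathsf{TI}_0$ proves that every true $\Pi^1_4$-sentence holds in a countable coded $\omega$-model of $\mathsf{ACA}_0$.

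Let $\varepsilon$ be the $\Sigma^1_1$-sentence asserting that $\Pi^1_2\text{-}\mathsf{CA}_0$ has a countable coded $\omega$-model. If the theorem fails, the nonstandard system proves $\varepsilon^{\rm st}$. Transfer removes the relativisation from the arithmetical matrix. By Theorem 2.1, the sentence $\varepsilon$ is then provable in
$$T=\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}^{1,0}+(\mu_1)+(\exists\Theta)\mathsf{SFF}(\Theta).$$

By $\omega$-model incompleteness [Si, VIII.5.6], there is a countable $\omega$-model $M$ of $\Pi^1_2\text{-}\mathsf{CA}_0+\neg\varepsilon$. We expand $M$ to a model of $T$, which gives a contradiction.

Take $G$ as in Theorem 4.8. Uniformising a universal $\Sigma(G)$ relation by least witnesses gives a universal partial $\Sigma(G)$ function on $R$. Parameters can be coded into its real index, so $R$ is a partial combinatory algebra. Consider the hereditarily effective operations over this algebra (see [LN]). They satisfy $\mathsf{E\text{-}PA}^\omega$: since the numbers are standard, induction holds and the recursion theorem provides all recursors.

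Up to type two, these operations are the objects of $\mathcal X$. Thus $\mathsf{QF\text{-}AC}^{1,0}$, $(\mu_1)$ and $\mathsf{HBU}$ hold. Finally, the $\prec$-least finite sub-cover for $F$ depends only on $F$, and it is a partial $\Sigma(G)$ function of any index for $F$. This defines $\Theta$. ∎

Our last theorem strengthens the lower bound $\mathsf{ATR}_0$ of [NS, Theorem 2.19] and supplies an upper bound.

**Theorem 5.3.**

1. $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ *proves* $[\Sigma^1_1\text{-}\mathsf{TDC}_0]^{\rm st}$.
2. $\mathsf{ACA}_0^\omega+(\exists\Theta)\mathsf{SFF}(\Theta)$ *proves every $\Pi^1_2$-theorem of* $\Sigma^1_1\text{-}\mathsf{TDC}_0$.
3. *Every second-order theorem of* $\mathsf{ACA}_0^\omega+(\exists\Theta)\mathsf{SFF}(\Theta)$ *is provable in* $\Pi^1_1\text{-}\mathsf{CA}_0$. *Moreover, the former system does not prove that the Suslin functional exists.*

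*Proof.* For item 1, the standard objects satisfy quantifier-free choice as noted above, and they satisfy $\mathsf{HBU}$ by [NS, Theorem 2.6]. Transfer gives $\mu$, and it gives extensionality for type one arguments, which is the only extensionality used in Lemma 3.2 and Theorem 3.3. Those proofs therefore relativise to the standard objects.

For item 2, apply item 1, transfer the arithmetical matrix, and use Theorem 2.1.

The first assertion of item 3 follows from Theorem 4.7. If the Suslin functional provably existed, the models in that theorem would satisfy $\Pi^1_2\text{-}\mathsf{CA}_0$, by $\mathsf{BOOT}$. Then $\Pi^1_1\text{-}\mathsf{CA}_0$ would prove $\Pi^1_2\text{-}\mathsf{CA}_0$, which is false. ∎

## 6. Conclusion

### 6.1. Summary of results

| System | Second-order part |
|---|---|
| $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$ | $\Sigma^1_1\text{-}\mathsf{TDC}_0$ |
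| $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathsf{HBU}$, with choice from $\mathsf{QF\text{-}AC}^{1,1}$ up to $\mathsf{QF\text{-}AC}$ | $\Pi^1_2\text{-}\mathsf{CA}_0$ |
| $\Pi^1_k\text{-}\mathsf{CA}_0^\omega+\mathsf{HBU}$ for $k\geq2$, with the same range of choice | strong $\Sigma^1_{k+1}\text{-}\mathsf{DC}_0$ |
| $\mathsf P_0+\Pi^1_1\text{-}\mathsf{TRANS}+\mathsf{STP}$, relative to 'st' | $\Pi^1_2\text{-}\mathsf{CA}_0$ |

In particular, $\mathsf{HBU}$ and $\mathsf{BOOT}$ are equivalent over $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$, but not over $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$.

### 6.2. Future research

We do not know whether Theorem 1.1(a) remains true after adding $\Theta$ or full $\mathsf{QF\text{-}AC}$. The obstacle is extensionality at type three. Tables that agree on their common arguments can still assign different sub-covers to the same functional, so (P1) fails in the setting of Theorem 4.7. An amalgamation lemma for that setting would close the gap left by Theorem 5.3.
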